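\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\DeclareMathOperator{\capa}{cap}

\title{The asymptotic threshold for Ramsey goodness of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cycle $C_n$ is called $H$-good if the Ramsey number $R(C_n,H)$ equals Burr's lower bound $(\chi(H)-1)(n-1)+\sigma(H)$. Haslegrave, Hyde, Kim and Liu proved that this happens when $n\ge C|H|\log^4\chi(H)$, and Kuang and Wang recently showed that $n\ge C|H|$ is enough, where $C$ is a large constant.

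We determine the optimal constant for every chromatic number: $C_n$ is $H$-good whenever $n\ge\big(\frac{\chi(H)}{\chi(H)-1}+o(1)\big)|H|$. This proves a conjecture of Allen, Brightwell and Skokan for all but finitely many non-bipartite graphs $H$, and asymptotically for bipartite ones. For paths we obtain the same bound with no error term, which settles their corresponding conjecture in full.
\end{abstract}

\section{Introduction}

The Ramsey number $R(F,H)$ of two graphs is the least $N$ such that every $N$-vertex graph $G$ satisfies $F\subseteq G$ or $H\subseteq\overline G$. Exact values are rare, but when $F$ is large and sparse they often come from one construction. Write $\chi(H)$ for the chromatic number of $H$, and $\sigma(H)$ for the least size of a colour class over all proper colourings of $H$ with $\chi(H)$ colours. Burr~\cite{B81} observed that if $F$ is connected and $|F|\ge\sigma(H)$, then
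\begin{equation}\label{eq:burr}
R(F,H)\ge(\chi(H)-1)(|F|-1)+\sigma(H).
\end{equation}
This is witnessed by the disjoint union of $\chi(H)-1$ cliques of order $|F|-1$ and one of order $\sigma(H)-1$. Following Burr and Erd\H os~\cite{BE83}, we call $F$ \emph{$H$-good} if \eqref{eq:burr} is an equality.

Our subject is how long a cycle must be in order to be $H$-good. For cliques $H$ this question goes back to Bondy and Erd\H os~\cite{BE73} and to a conjecture of Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS}; see Nikiforov~\cite{N05}, Keevash, Long and Skokan~\cite{KLS}, and the recent preprint~\cite{OAI}. For arbitrary $H$, Burr~\cite{B81} showed that all sufficiently long cycles are $H$-good. Allen, Brightwell and Skokan~\cite{ABS} proposed a quantitative form of this.

\begin{conj}\label{conj:abs}
If $n\ge\chi(H)|H|$, then $C_n$ is $H$-good.
\end{conj}

Pokrovskiy and Sudakov~\cite{PS20} proved that $n\ge10^{60}|H|$ suffices when $\sigma(H)\ge\chi(H)^{22}$. Haslegrave, Hyde, Kim and Liu~\cite{HHKL} proved that $n\ge C|H|\log^4\chi(H)$ suffices for all $H$, and raised the possibility that $(1+o(1))|H|$ is the true bound. Kuang and Wang~\cite{KW} then removed the logarithm, obtaining the condition $n\ge C|H|$, and noted that stars force $C\ge2$. These proofs need enormous constants, so they give Conjecture~\ref{conj:abs} only when $\chi(H)$ is enormous too.

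Our main result gives the best possible constant for each value of $\chi(H)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every graph $H$ with $\chi(H)=k\ge2$, the cycle $C_n$ is $H$-good whenever
\[
n\ge\Big(\frac{k}{k-1}+\frac{C}{\log|H|}\Big)|H|.
\]
\end{theorem}

In particular, $n\ge(2+o(1))|H|$ always suffices. Since $k/(k-1)\le3/2$ for $k\ge3$, Conjecture~\ref{conj:abs} holds for all but finitely many non-bipartite graphs. Moreover, the bound $(1+o(1))|H|$ suggested in~\cite{HHKL} is valid whenever $\chi(H)\to\infty$. A standard type of example (compare~\cite{HHKL,PS20}) shows that $k/(k-1)$ cannot be lowered for any $k$.

\smallskip
\noindent\emph{Lower bound construction.}
Let $m\ge k\ge2$, let $H$ be the complete $k$-partite graph $K_{1,\dots,1,m}$, and let $G$ consist of $k$ disjoint cliques of order $m-1$. Every proper $k$-colouring of $H$ has a class of size $m$, so $H\not\subseteq\overline G$. For
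\[
n=\Big\lfloor\frac{k(m-1)}{k-1}\Big\rfloor=\frac{k}{k-1}|H|-O(k)
\]
we have $|G|\ge(k-1)(n-1)+1$, and every component of $G$ has fewer than $n$ vertices. So neither $C_n$ nor the $n$-vertex path $P_n$ is $H$-good.
\smallskip

If we ask only for a cycle of length at least $n$, then no error term is needed.

\begin{theorem}\label{thm:long}
Let $\chi(H)=k\ge2$ and $n\ge\frac{k}{k-1}|H|$. If $G$ has $(k-1)(n-1)+\sigma(H)$ vertices and $H\not\subseteq\overline G$, then $G$ has a cycle of length at least $n$. In particular, $P_n$ is $H$-good.
\end{theorem}

This proves the version of Conjecture~\ref{conj:abs} for paths, also posed in~\cite{ABS}. Previously, Pokrovskiy and Sudakov~\cite{PS17} had proved Theorem~\ref{thm:long} for $n\ge4|H|$. For paths, Botler, Moreira and de Souza~\cite{BMS} had reached $(2+\varepsilon)|H|$ for very unbalanced complete multipartite graphs $H$.

The main new ingredient is a sharpened form of P\'osa's rotation argument~\cite{Posa}, which builds on~\cite{BBDK,PS17}. To control the length of the resulting cycle we use sublinear expanders~\cite{KS} and gadgets made from short odd cycles, as in~\cite{HHKL,KW,LM,PS20}. For very large $\chi(H)$ we use a stability argument in the spirit of~\cite{HHKL,KLS}.

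We have not been able to remove the error term from Theorem~\ref{thm:main}. Thus we leave Conjecture~\ref{conj:abs} open for bipartite $H$ in the window $2|H|\le n\le(2+o(1))|H|$, and for finitely many other graphs.

\smallskip
\noindent\textbf{Organisation.}
Section~\ref{sec:outline} sketches the proof, and Section~\ref{sec:prelim} reduces both theorems to statements about neighbourhoods. The rotation lemma and Theorem~\ref{thm:long} are proved in Section~\ref{sec:rot}. Sections~\ref{sec:exp} and~\ref{sec:adj} provide the tools for changing the length of a cycle, and Section~\ref{sec:stab} completes the proof of Theorem~\ref{thm:main}.

\section{Outline}\label{sec:outline}

We may take $H$ to be complete multipartite, with smallest part of size $a$ and largest part of size $b$. The natural way to embed $H$ in $\overline G$ is to place one part on a set with few neighbours, delete that set and its neighbours, and repeat. Our hypothesis on $n$ need not survive the removal of a part. Nevertheless, a calculation shows that the embedding succeeds if at each step we find either $a$ vertices whose closed neighbourhood has size less than $b+3a$, or $b$ vertices whose closed neighbourhood has size less than $n$. The rotation lemma says that if there is no set of the first kind, then some cycle contains the entire closed neighbourhood of $b$ vertices. This gives Theorem~\ref{thm:long}.

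To obtain length exactly $n$, we make the cycle pass through a path of order $o(n)$ which can be shortened by any amount up to $n^{0.76}$. This path must use no vertices outside itself, as the relevant component of $G$ may have only $n$ vertices. We show that a cycle with many vertices in an expander can be shortened in steps of size $O(n^{0.75})$ without disturbing the path, which then makes the final correction. The path can be built unless part of $G$ is nearly bipartite, and in that case a large independent set lets the embedding of $H$ continue.

This works when $\chi(H)\le\log^{10}n$. For larger $\chi(H)$, we show that most of a minimal counterexample is covered by well-connected sets of size about $n$. Each of them sends out a matching of linear size, and a short cycle through several of the sets can be expanded to length $n$.

\section{Preliminaries}\label{sec:prelim}

We write $|G|$ for the number of vertices of $G$, also when $G$ is a path. An \emph{$a$-set} is a set of $a$ vertices. For $A\subseteq V(G)$, the set $N_G(A)$ consists of the vertices outside $A$ with a neighbour in $A$, and $N_G[A]=A\cup N_G(A)$. Subscripts are dropped when the graph is clear. Logarithms are natural unless a base is shown.

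By \eqref{eq:burr}, only upper bounds on Ramsey numbers need proof. After adding edges to $H$, we may therefore assume throughout that $H=K_{m_1,\dots,m_k}$, where $\sigma(H)=m_1\le\dots\le m_k$.

Apart from textbook facts, we use one external result, due to Pokrovskiy and Sudakov.

\begin{lemma}[{\cite[Lemma 3.7]{PS20}}]\label{lem:PS}
Let $m\ge8$ and $\ell\ge2\cdot10^{49}m$ be integers. Suppose that $K_{m,m}\not\subseteq\overline G$ and that $|N_G[A]|\ge\ell$ whenever $|A|\ge m$. If $x$ and $y$ are joined by a path of order at least $8m$, then they are joined by a path of order exactly $\ell$.
\end{lemma}

We also need a well-known bound on girth.

\begin{lemma}\label{lem:girth}
A graph $\Gamma$ with $|\Gamma|\le2N$ and $e(\Gamma)\ge|\Gamma|+N/60$ has a cycle of length $O(\log N)$.
\end{lemma}
\begin{proof}
Repeatedly delete a vertex of degree at most one, or a path of $200$ vertices of degree two. The first operation does not decrease $e(\Gamma)-|\Gamma|$. The second decreases it by at most one, and occurs at most $N/100$ times. So some component of the final graph has more edges than vertices. It arises from a multigraph of minimum degree at least three by subdividing each edge fewer than $200$ times. Breadth-first search finds a cycle of length $O(\log N)$ in this multigraph.
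\end{proof}

\subsection{Reducible graphs}

In the next definition, $n$ is the cycle length under consideration.

\begin{defn}\label{def:red}
A graph is \emph{$(a,b,\theta)$-reducible} if it contains at least one of the following:
\begin{enumerate}[(R1)]
\item an $a$-set $A$ with $|N[A]|<b+3a+\theta$;
\item a $b$-set $B$ with $|N[B]|<n$;
\item an independent set $I$ with $|I|\ge a$ and $|N[I]|<2|I|+a+\theta$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:reduce}
Let $k\ge2$ and $\theta\ge0$ be integers, let $n\ge\frac{k}{k-1}|H|+\theta$, and let $|G|=(k-1)(n-1)+m_1$. Suppose that, whenever $1\le a\le b$ and $a+b\le n$, every induced subgraph of $G$ with at least $a$ vertices is $(a,b,\theta)$-reducible. Then $H\subseteq\overline G$.
\end{lemma}
\begin{proof}
For positive integers $\ell_1\le\dots\le\ell_q$ with sum at most $n$, put
\[
c_i=\ell_q+3\ell_i+\theta-1\qquad\text{and}\qquad
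\Phi_t=(q-t)(n-1)+\sum_{i<t}c_i+\ell_t\quad(1\le t\le q).
\]
We show by induction on $q$ that if $G'$ is an induced subgraph of $G$ with $|G'|\ge\max_t\Phi_t$, then $K_{\ell_1,\dots,\ell_q}\subseteq\overline{G'}$. This is trivial for $q=1$. For $q\ge2$, take a set witnessing that $G'$ is $(\ell_1,\ell_q,\theta)$-reducible, and delete its closed neighbourhood. In $\overline{G'}$ the set is joined to every remaining vertex. In each case below we apply induction to a shorter sequence, whose values we denote by $\Phi'_t$.

In case (R1), use $A$ as the first part. We deleted at most $c_1$ vertices, and the sequence $\ell_2,\dots,\ell_q$ has $\Phi'_{t-1}=\Phi_t-c_1$.

In case (R2), use $B$ as the last part. We deleted at most $n-1$ vertices, and the sequence $\ell_1,\dots,\ell_{q-1}$ has $\Phi'_t\le\Phi_t-(n-1)$.

In case (R3), $I$ is a clique of $\overline{G'}$. We are done unless $|I|=\ell_1+\dots+\ell_{j-1}+p$ with $2\le j\le q$ and $0\le p<\ell_j$. Use $I$ for the first $j-1$ parts and for $p$ vertices of the $j$th part. The number of deleted vertices is at most
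\[
2\sum_{i<j}\ell_i+2p+\ell_1+\theta-1\le p+\sum_{i<j}c_i,
\]
and the sequence $\ell_j-p,\ell_{j+1},\dots,\ell_q$ has $\Phi'_{t-j+1}\le\Phi_t-p-\sum_{i<j}c_i$ for $t\ge j$. This completes the induction.

For the sequence $m_1,\dots,m_k$ we have $\Phi_1=|G|$. For $t\ge2$ we have $\Phi_1-\Phi_t=(t-1)(n-\theta)-S_t$, where
\[
S_t=(t-1)m_k+2m_1+3\sum_{1<i<t}m_i+m_t.
\]
Comparing coefficients gives $S_k\le k|H|$. If $t=2<k$, then $S_t\le|H|+m_1\le\frac{k+1}{k}|H|$. If $3\le t<k$, then $S_t\le(t-1)|H|$, where for $t=3$ we use $m_2\le m_3$. In all cases $S_t\le(t-1)\frac{k}{k-1}|H|$, so $\max_t\Phi_t=|G|$, as required.
\end{proof}

\section{Rotations}\label{sec:rot}

In this section paths are directed from their first vertex to their last. If $P=r\dots yy^+\dots u$ and $yu$ is an edge, then the \emph{rotation of $P$ at $y$} is the path $P-yy^++yu$, which ends at $y^+$.

In the usual rotation argument, as used in~\cite{PS17}, two neighbours of the known endpoints may yield the same new endpoint, and this costs a factor of two. We avoid the loss by always rotating as late on the path as possible. We also keep badly expanding vertices on the path when we can, instead of discarding them.

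\begin{lemma}\label{lem:rot}
Let $1\le a\le b$, and let $G$ be a connected graph with $|G|>a$ in which every $a$-set $A$ has $|N[A]|\ge b+3a$. For each vertex $r$ there are a path $Q$ starting at $r$ and a $b$-set $B\subseteq V(Q)\setminus\{r\}$ such that
\begin{itemize}
\item $N[B]\subseteq V(Q)$, and
\item for each $s\in B$ there is an $r$-$s$ path $Q_s$ with vertex set $V(Q)$ which agrees with $Q$ up to and including the predecessor of $s$ on $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
For a path $P$ and a set $X$, let $e_P(X)$ count the edges of $P$ with exactly one end in $X$. Call $(X,P)$ \emph{admissible} if $P$ starts at $r$, neither end of $P$ is in $X$, and
\[
|X|<a,\qquad N(X)\subseteq V(P),\qquad |N(X)|\le e_P(X)+|X\setminus V(P)|.
\]
The empty set and the one-vertex path form an admissible pair. Choose an admissible pair with $|X|$ maximum and, subject to this, with $|P|$ maximum. Put $D=X\setminus V(P)$. As $e_P(X)\le2|X\setminus D|$, we have
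\begin{equation}\label{eq:NX}
|N[X]|\le3|X|-|D|.
\end{equation}

Call a path \emph{conforming} if it starts at $r$, has vertex set $V(P)$, and has the same edges meeting $X$ as $P$ does. Its last vertex is then outside $X$, and by the maximality of $P$ all neighbours of that vertex lie in $V(P)\cup D$. In particular $|P|\ge2$, since otherwise no edge would leave $X\cup\{r\}$, a set of size at most $a$.

We construct conforming paths $P_1=P,P_2,\dots$ with distinct last vertices $u_1,u_2,\dots$. At stage $j$, a \emph{move} is a pair $(i,y)$ such that $i\le j$, $y\in N(u_i)\setminus N[X]$, and the successor of $y$ on $P_i$ is not among $u_1,\dots,u_j$. Its \emph{height} is the position of $y$ on $P_i$. If $j=a-|X|$ or there is no move, we stop. Otherwise we take a move $(i,y)$ of greatest height, and let $P_{j+1}$ be the rotation of $P_i$ at $y$. This path is conforming because $y\notin N[X]$. The following holds at every stage:
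\begin{equation}\label{eq:agree}
\text{if $(i,y)$ is a move at stage $j$, then $P_i$ and $P_j$ agree up to and including $y$.}
\end{equation}
Indeed, suppose this holds at stage $j$, and let $p$ be the height of the move made. Then $P_{j+1}$ and $P_j$ agree in their first $p$ positions. A move $(i,y)$ at stage $j+1$ with $i\le j$ was already a move at stage $j$, so it has height at most $p$, and \eqref{eq:agree} persists.

Suppose we stop at stage $j$. Put $Q=P_j$ and $A=\{u_1,\dots,u_j\}$. Let $A^*$ consist of $A$ and the neighbours of its vertices along $P$, so that $|A^*|\le3|A|$, and put
\[
Y=N(A)\setminus(N[X]\cup A^*)\subseteq V(P).
\]
Every edge added or removed in our rotations meets $A$. So each $y\in Y$ has the same neighbours along all the paths $P_i$, and these neighbours are outside $A$. Choose $i(y)$ such that $y$ is adjacent to $u_{i(y)}$. Then $(i(y),y)$ is a move. By \eqref{eq:agree}, the paths $P_{i(y)}$ and $Q$ agree up to $y$, and hence $y$ has the same successor $y^+$ on both. Let $Q_{y^+}$ be the rotation of $P_{i(y)}$ at $y$. It is conforming, ends at $y^+$, and agrees with $Q$ up to $y$. The vertices $y^+$ are distinct, being successors on the single path $Q$.

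\begin{claim}\label{cl:size}
$|X|+|A|=a$.
\end{claim}
\begin{poc}
Otherwise there is no move, so $Y=\varnothing$. Put $X'=X\cup A$. Then $|X|<|X'|<a$ and
\[
N(X')\subseteq(N(X)\setminus A)\cup(A^*\setminus X')\subseteq V(P).
\]
Let $e_1$ count the edges of $P$ from $A$ to $X$, and $e_2$ those from $A$ to $V(G)\setminus X'$. Each vertex of $A$ ends a conforming path, so it is in at most one edge of the first kind. Thus $e_1\le|A\cap N(X)|$, while $|A^*\setminus X'|\le e_2$. Hence
\[
|N(X')|\le|N(X)|-e_1+e_2\le e_P(X)-e_1+e_2+|D|=e_P(X')+|D|.
\]
Now $P$ starts outside $X'$ and ends in $X'$. Delete its longest final segment contained in $X'$, obtaining $P'$. Then $e_{P'}(X')=e_P(X')-1$ and $|X'\setminus V(P')|\ge|D|+1$, and still $N(X')\subseteq V(P')$. So $(X',P')$ is admissible, contrary to the choice of $X$.
\end{poc}

\begin{claim}\label{cl:dead}
Each $d\in D$ is adjacent to at most one vertex $y^+$ with $y\in Y$.
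\end{claim}
\begin{poc}
Suppose $d$ is adjacent to $y^+$ and $z^+$, where $y,z\in Y$ and $y$ precedes $z$ on $Q$. The vertex $d$ and the part of $Q_{z^+}$ from $y^+$ onwards form a cycle $\Omega$. Put $u=u_{i(y)}$. Since $P_{i(y)}$ and $Q_{z^+}$ agree up to $y$, the vertex $u$ lies on $\Omega$. Also $u\notin\{y^+,z^+\}$, as $u\in A$. So both edges of $\Omega$ at $u$ belong to $Q_{z^+}$. At most one of them meets $X$, because $u$ ends a conforming path. Let $uu'$ be one which does not.

Follow $Q$ from $r$ to $y$, go to $u$, and then traverse $\Omega-uu'$. This path $P'$ has vertex set $V(P)\cup\{d\}$, ends outside $X$, and has $e_{P'}(X)=e_P(X)+2$. So $(X,P')$ is admissible, contrary to the choice of $P$.
\end{poc}

We have $N[X\cup A]\subseteq N[X]\cup A^*\cup Y$. Claim~\ref{cl:size} and \eqref{eq:NX} therefore give
\[
|Y|\ge b+3a-(3|X|-|D|)-3|A|=b+|D|.
\]
By Claim~\ref{cl:dead}, we can choose a set $B$ of $b$ vertices $y^+$ with no neighbour in $D$. Each of them ends a conforming path, so $N[B]\subseteq V(P)=V(Q)$.
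\end{proof}

We close the path into a cycle as in Brandt, Broersma, Diestel and Kriesell~\cite{BBDK}.

\begin{cor}\label{cor:cycle}
Let $1\le a\le b$, and let $G$ be a graph.
\begin{enumerate}[(i)]
\item If $|G|\ge a$ and every $a$-set $A$ has $|N[A]|\ge b+3a$, then some cycle contains $N[B]$ for some $b$-set $B$.
\item Let $R\subseteq G$ be a path ending at $r$, and suppose that the component of $r$ in $G-(V(R)\setminus\{r\})$ has more than $a$ vertices. If every $a$-set $A$ has $|N_G[A]|\ge b+3a+|R|-1$, then some cycle $C$ contains $N_G[B]$ for some $b$-set $B$, and $C\cap R$ is empty or a final segment of $R$.
\end{enumerate}
\end{cor}
\begin{proof}
For (ii), apply Lemma~\ref{lem:rot} to the component of $r$. The concatenation $RQ$ contains $N_G[B]$. Let $z$ be its first vertex in $N_G[B]$. The predecessor of each vertex of $B$ lies in $N_G[B]$, so $z$ comes before all of $B$ and is adjacent to some $s\in B$. The paths $RQ$ and $RQ_s$ agree up to $z$ and have the same vertex set. So the part of $RQ_s$ from $z$ onwards contains $N_G[B]$, which has at least four vertices, and the edge $sz$ closes it into the required cycle.

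In (i), some component has more than $a$ vertices. Otherwise a union of components would have between $a$ and $2a$ vertices, and its $a$-subsets would violate the hypothesis. Apply (ii) with $R$ a single vertex of this component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Suppose $G$ has no cycle of length at least $n$. By Corollary~\ref{cor:cycle}(i), for all $1\le a\le b$, every induced subgraph with at least $a$ vertices satisfies (R1) or (R2) with $\theta=0$. Lemma~\ref{lem:reduce} gives $H\subseteq\overline G$.
\end{proof}

\section{Sublinear expansion}\label{sec:exp}

From now on $n$ is larger than a suitable absolute constant, and all graphs have at most $n^2$ vertices. We put
\[
\eta=\log^{-20}n,\qquad\rho=\log^{22}n,\qquad\theta=\lceil n/\log n\rceil.
\]

\begin{defn}
A graph $K$ is an \emph{expander} if $|N_K(S)|\ge\eta|S|$ whenever $|S|\le|K|/2$. A graph $J$ is \emph{locally expanding} if $|N_J(S)|>3|S|$ whenever $0<|S|\le n^{0.99}$.
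\end{defn}

The next three lemmas are routine.

\begin{lemma}\label{lem:dec}
Every graph $G$ has a set $Z$ of at most $|G|/\log^{18}n$ vertices such that all components of $G-Z$ are expanders.
\end{lemma}
\begin{proof}
While some component $K$ has a set $S$ with $|S|\le|K|/2$ and $|N_K(S)|<\eta|S|$, delete $N_K(S)$ and charge $\eta$ to each vertex of $S$. Whenever a vertex is charged, the order of its component at least halves. So at most $\eta|G|\log_2|G|$ vertices are deleted.
\end{proof}

\begin{lemma}\label{lem:conn}
Let $K$ be an expander, let $A,B\subseteq V(K)$ have size at least $s>0$, and let $|W|\le s/\rho$. Then $K-W$ contains at least $s/\rho^2$ disjoint $A$-$B$ paths, each of order at most $\rho$.
\end{lemma}
\begin{proof}
Choosing the paths greedily, it suffices to find one path avoiding a given set $W'$ of size at most $2s/\rho\le\eta s/4$. The ball around $A\setminus W'$ in $K-W'$ starts with at least $s/2$ vertices. It grows by a factor of at least $1+\eta/2$ at each step until it has more than $|K|/2$ vertices, which takes at most $5\eta^{-1}\log n$ steps. The same holds for $B$, and the two balls meet.
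\end{proof}

\begin{lemma}\label{lem:local}
\begin{enumerate}[(i)]
\item If every $a$-set $A$ in $G$ has $|N[A]|\ge4a+4n^{0.99}$, then $G-X$ is locally expanding for some set $X$ with $|X|<a$.
\item If $J$ has no odd cycle of length at most $2\rho$, then it has an independent set of size at least $(1-\log^{-18}n)|J|/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take a largest $X$ with $|X|<a$ and $|N[X]|\le4|X|$. If $S$ violates local expansion in $G-X$, then $|N_G[X\cup S]|\le4|X\cup S|<4a+4n^{0.99}$. This forces $|X\cup S|<a$, contradicting maximality.

For (ii), apply Lemma~\ref{lem:dec} to $J$. By Lemma~\ref{lem:conn}, each resulting component has diameter less than $\rho$. It is therefore bipartite, as an edge inside a breadth-first layer would give an odd cycle of length at most $2\rho$.
\end{proof}

We now show that cycles can be merged and shortened with little loss. To \emph{cut out} a subpath of a cycle means to delete its edges and internal vertices. Merging lemmas of the following kind also appear in~\cite{HHKL,PS20}.

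\begin{lemma}\label{lem:merge}
Let $K\subseteq G$ be an expander. Let $C',C''\subseteq G$ be disjoint cycles, each of length at most $n^{1.1}$ and each with at least $s\ge n^{0.8}$ vertices in $K$. Let $W$ be the union of at most two subpaths of these cycles, with $|W|\le s/\rho$. Then we can form a single cycle by cutting out from each of $C',C''$ a subpath of order at most $n^{0.75}$ avoiding $W$, and adding two paths of $K$, each of order at most $\rho$.
\end{lemma}
\begin{proof}
Divide each of $C'-W$ and $C''-W$ into at most $2n^{0.35}$ subpaths of order at most $n^{0.75}$. Lemma~\ref{lem:conn} gives more than $4n^{0.7}$ disjoint paths of order at most $\rho$ in $K-W$ between the cycles, and we may assume that they meet the cycles only at their ends. Two of them join the same pair of subpaths. Add these two, and cut out the parts of the subpaths between their ends.
\end{proof}

\begin{lemma}\label{lem:short}
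Let $K\subseteq G$ be an expander, and let $C\subseteq G$ be a cycle of length at most $n^{1.1}$ with at least $n^{0.95}$ vertices in $K$. Let $W$ be the union of at most two subpaths of $C$, with $|W|\le n^{0.92}$. Then $G$ has a cycle $C'\supseteq W$ with $|C|-4n^{0.75}\le|C'|<|C|$.
\end{lemma}
\begin{proof}
Let $w=|V(C)\cap V(K)|$, and label these $w$ vertices by $\mathbb Z_w$ in their order around $C$. We measure distance between them by the cyclic distance of their labels. Take two sets of at least $w/5$ labelled vertices, at distance at least $w/5$ from each other. Lemma~\ref{lem:conn} joins them by at least $w/(5\rho^2)$ disjoint paths of order at most $\rho$ in $K-W$. Each of these has a subpath which meets $C$ exactly in its ends, and whose ends are at distance at least $w/(5\rho)$. Choose one such subpath from each, and call it an \emph{ear}.

Divide $C-W$ into at most $2n^{0.35}$ subpaths of order at most $n^{0.75}$. No ear has both ends in the same subpath, so some two subpaths $I,I'$ are joined by at least $n^{0.2}$ ears. Choose two of these ears with at least $4\rho$ vertices between their ends on $I$. Add them to $C$, and cut out the parts of $I$ and $I'$ between their ends. The resulting graph contains $W$, has between $|C|-2n^{0.75}$ and $|C|-2\rho$ vertices, and consists of one or two cycles.

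If there is one cycle, we are done. Otherwise, each of the two cycles has at least $w/(5\rho)-2n^{0.75}\ge n^{0.94}$ vertices in $K$. Merge them by Lemma~\ref{lem:merge}, with $s=n^{0.94}$. This preserves $W$, removes at most $2n^{0.75}$ vertices, and adds fewer than $2\rho$.
\end{proof}

\section{Constructing adjusters}\label{sec:adj}

A path $P\subseteq G$ is an \emph{absorber} if $G[V(P)]$ contains a path with the same ends and exactly one vertex fewer. A path is \emph{flexible} if it has at least $n^{0.76}$ edge-disjoint subpaths which are absorbers. As in~\cite{DMS,HHKL}, we reach a prescribed length by coarse shortening followed by fine adjustment.

\begin{lemma}\label{lem:exact}
Suppose that every cycle of length at least $n$ in $G$ has at least $n^{0.95}$ vertices in some expander contained in $G$. If some cycle of length between $n$ and $n^{1.1}$ contains a flexible path of order at most $n^{0.92}$, then $C_n\subseteq G$.
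\end{lemma}
\begin{proof}
Take a shortest cycle $C$ of length at least $n$ through this path. Lemma~\ref{lem:short} shows that $|C|-n<4n^{0.75}\le n^{0.76}$. Replace $|C|-n$ of the absorbers by their shorter paths.
\end{proof}

Our adjusters differ from those of~\cite{HHKL,LM} in that a single path covers all their vertices.

\begin{defn}
An \emph{adjuster} in $K$ consists of a cycle $F$, the \emph{head}, and a path $L$, the \emph{tail}, which meets $F$ exactly in its first vertex. Writing $x$ for the last vertex of $L$, we require that
\begin{itemize}
\item $|F|\ge n^{0.89}$ and $|F\cup L|\le2n^{0.9}$;
\item $L$ is flexible, and so is every subpath of $F$ of order at least $n^{0.8}$;
\item the component of $x$ in $K-(V(F\cup L)\setminus\{x\})$ has at least $|K|-n^{0.93}$ vertices.
\end{itemize}
A graph $K$ is \emph{rich} if, for every set $T$ of at most $n^{0.96}$ vertices, $K-T$ has a locally expanding subgraph containing an odd cycle of length at most $2\rho$.
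\end{defn}

The aim of this section is the following lemma.

\begin{lemma}\label{lem:adj}
Every rich expander contains an adjuster.
\end{lemma}

To turn an odd cycle into an absorber, we must join up its vertices in prescribed pairs. For this we first grow a large tree from each of them. Fix an integer $j$ with $n^{0.94}\le2^j<2n^{0.94}$. A \emph{broom} with root $v$ consists of a path from $v$ of length at most $\rho^2/2$, called the \emph{stem}, and a complete binary tree of depth $j$ rooted at the other end of the stem. The stem may have length zero. The \emph{leaves} of the broom are the $2^j$ leaves of the binary tree.

The proof of the next lemma adapts the tree-embedding method of Friedman and Pippenger~\cite{FP}.

\begin{lemma}\label{lem:broom}
Let $J$ be locally expanding, and let $O$ be a shortest odd cycle in $J$. If $|O|\le2\rho$, then $J$ contains disjoint brooms rooted at the vertices of $O$.
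\end{lemma}
\begin{proof}
By minimality, either $O$ is a triangle or every vertex has at most two neighbours on $O$. In both cases
\begin{equation}\label{eq:hall}
|N(S)\setminus V(O)|\ge\max\{|S|,\,3|S|-|O|\}\qquad\text{whenever }|S|\le n^{0.99}.
\end{equation}
Let $\Gamma(S)$ be the set of all vertices with a neighbour in $S$. Consider pairs $(W,f)$, where $V(O)\subseteq W\subseteq V(J)$ and $f\colon V(J)\to\{0,1,2\}$. Here $W$ records the used vertices, and $f(v)$ is the number of children that $v$ may still receive. Call the pair \emph{good} if
\[
g(S):=|\Gamma(S)\setminus W|-\sum_{v\in S}f(v)\ge0\qquad\text{whenever }|S|\le n^{0.99},
\]
and call such a set $S$ \emph{tight} if $g(S)=0$.

Suppose $(W,f)$ is good and $|W|\le n^{0.98}$. By \eqref{eq:hall}, a tight set $S$ satisfies $3|S|-|W|\le2|S|$, so $|S|\le|W|$. Since $g$ is submodular and $2|W|\le n^{0.99}$, the union of two tight sets is tight. Hence every union of tight sets is tight.

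Now let $f(v)>0$, and let $S_0$ be the union of the tight sets not containing $v$. As $g(S_0\cup\{v\})\ge0$, the vertex $v$ has a neighbour $w\notin W\cup\Gamma(S_0)$. Add $w$ to $W$ and lower $f(v)$ by one. This leaves $g(S)$ unchanged if $v\in S$ or $S\subseteq S_0$, and otherwise lowers it by at most one. So the new pair is good. We call this operation giving $v$ the \emph{child} $w$.

Start with $W=V(O)$ and $f\equiv1$, a good pair by \eqref{eq:hall}. Raise values of $f$ to $2$, one at a time, for as long as this can be done keeping the pair good. Call the vertices which still have value $1$ \emph{weak}. Each lies in a tight set, so there are at most $|O|$ of them.

We build the brooms one by one, each starting with a stem of length zero. From the end of the stem, attempt to grow a complete binary tree of depth $j$, giving its vertices two children each in turn. The attempt fails only when a weak vertex is due to receive children. In that event, give this vertex one child, extend the stem through the partial tree to that child, and begin a new attempt there. The rest of the partial tree is abandoned but stays in $W$.

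Each weak vertex causes at most one failure, so there are at most $2|O|$ attempts altogether. Thus $|W|\le|O|+2|O|\cdot2^{j+1}\le n^{0.98}$ throughout, and each stem has length at most $j|O|\le\rho^2/2$.
\end{proof}

The zigzag absorber used below is of the type found in~\cite{M14,PS20}.

\begin{proof}[Proof of Lemma~\ref{lem:adj}]
Let $K$ be a rich expander. The \emph{core} of a broom consists of its stem and the vertices of depth at most $0.1\log_2n$ in its binary tree, so it has at most $3n^{0.1}$ vertices. Any other vertex lies on at most an $n^{-0.1}$ proportion of the paths from the root to the leaves. This gives the following property.
\begin{itemize}
\item[($*$)] If a set $U$ avoids the core of a broom $T$ and has at most $\rho^5$ vertices in $T$, then at least $2^{j-1}$ leaves are joined to the root in $T-U$.
\end{itemize}

We grow a path $R$ which is a concatenation of absorbers of order at most $\rho^4$. We also maintain a broom $T_x$ rooted at the last vertex $x$ of $R$, such that $R-x$ avoids the core of $T_x$ and has at most $\rho^4$ vertices in $T_x$. Initially $R$ is the root of any broom given by richness and Lemma~\ref{lem:broom}.

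Suppose $|R|<n^{0.9}$. By richness and Lemma~\ref{lem:broom}, the graph $K-V(R\cup T_x)$ contains an odd cycle $u_0u_1\dots u_{2t}$ with $t\le\rho$, and disjoint brooms rooted at its vertices. We join the pairs
\[
(x,u_1)\qquad\text{and}\qquad(u_{1+i},u_{2t+1-i})\quad(1\le i<t)
\]
in turn by disjoint paths of order at most $2\rho^2$, called \emph{links}. Each link will avoid $R-x$ and the cores of all the current brooms except the two rooted at its ends.

To join a pair $(v,v')$, let $U$ be the vertex set of $R-x$ and the earlier links. By ($*$), each of the brooms at $v$ and $v'$ has at least $2^{j-1}$ leaves joined to its root avoiding $U$. The set $U$ and the cores have at most $2n^{0.9}\le2^{j-1}/\rho$ vertices in total. So Lemma~\ref{lem:conn} joins these two sets of leaves by a path of order at most $\rho$ avoiding $U$ and all the cores. Its union with the two paths to the roots contains the required link.

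Add to the links either
\begin{itemize}
\item the edges $u_1u_2,u_3u_4,\dots,u_{2t-1}u_{2t}$, or
\item the edges $u_2u_3,\dots,u_{2t-2}u_{2t-1}$ and the path $u_{2t}u_0u_1$.
\end{itemize}
Each choice gives an $x$-$u_{t+1}$ path which traverses all the links in the order listed. The two vertex sets differ only in $u_0$, so the second path is an absorber of order at most $\rho^4$. Append it to $R$, and keep the broom at $u_{t+1}$. This broom has the required properties.

Stop as soon as $|R|\ge n^{0.9}$. Every subpath of $R$ of order at least $n^{0.8}/3$ is flexible. Let $L_0$ consist of the last $\lceil n^{0.8}\rceil$ vertices of $R$. By Lemma~\ref{lem:conn}, the first and last thirds of $R-L_0$ are joined by a path of order at most $\rho$ avoiding $L_0$ and the core of $T_x$. It has a subpath $P$ which meets $R$ exactly in its ends, these being at least $n^{0.9}/(4\rho)$ apart on $R$. Let $F$ be the cycle in $R\cup P$, and let $L$ be the part of $R$ from the later end of $P$ to $x$.

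The first two requirements of an adjuster hold by construction. By ($*$), the component of $x$ in $K-(V(F\cup L)\setminus\{x\})$ has at least $n^{0.93}$ vertices. Lemma~\ref{lem:conn}, with $s=n^{0.93}$, then shows that fewer than $n^{0.93}$ vertices of $K$ lie outside it.
\end{proof}

\section{Stability and exactness}\label{sec:stab}

We deduce the main theorem from the following statement. Put $k_0=\lfloor\log^{10}n\rfloor$.

\begin{theorem}\label{thm:main2}
Let $n$ be sufficiently large and let $H=K_{m_1,\dots,m_k}$. Then $C_n$ is $H$-good if either
\begin{enumerate}[(i)]
\item $2\le k\le k_0$ and $n\ge\frac{k}{k-1}|H|+\theta$, or
\item $k\ge k_0$ and $n\ge|H|+2\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis gives $n\ge C$, so we may assume $n$ is large. By Theorem~\ref{thm:main2}, it suffices to check that $n-2\theta\ge\frac{k}{k-1}|H|$. If $n\ge3|H|$, then $n-2\theta\ge2n/3\ge2|H|$. Otherwise $2\theta\le3n/\log n\le9|H|/\log|H|$, and $C\ge9$ is enough.
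\end{proof}

Both parts of Theorem~\ref{thm:main2} rely on the next lemma.

\begin{lemma}\label{lem:key}
Let $1\le a\le b$ and $a+b\le n$. If $C_n\not\subseteq G$ and $a\le|G|\le n\log^{10}n$, then $G$ is $(a,b,\theta)$-reducible.
\end{lemma}
\begin{proof}
Suppose not. Take $Z$ from Lemma~\ref{lem:dec}, so that $|Z|\le n/\log^8n$. The components of $G-Z$ of order less than $a$ have fewer than $a$ vertices in total. Otherwise a union of them would have between $a$ and $2a$ vertices, giving (R1). Let $G_1,\dots,G_q$ be the other components. There is at least one, since the failure of (R1) gives $|G|\ge b+3a+\theta$. The failure of (R1), and then of (R2), also gives
\begin{equation}\label{eq:Gi}
|G_i|+|Z|\ge b+3a+\theta\qquad\text{and}\qquad|G_i|+|Z|\ge n.
\end{equation}
Thus $q\le2\log^{10}n$. Since $a\le n/2$, every cycle of length at least $n$ has at least $n/(3q)\ge n^{0.95}$ vertices in some $G_i$. By Lemma~\ref{lem:exact}, we reach a contradiction if we find a cycle of length at least $n$ containing a flexible path of order at most $n^{0.92}$.

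We first check that each $G_i$ is rich. Let $|T|\le n^{0.96}$. Every $a$-set in $G_i-T$ has a closed neighbourhood there of size at least $b+3a+\theta-|Z|-|T|\ge4a+4n^{0.99}$. So Lemma~\ref{lem:local}(i) gives a locally expanding induced subgraph $J$ of $G_i-T$ with $|J|>|G_i|-|T|-a$. If $J$ has no odd cycle of length at most $2\rho$, then Lemma~\ref{lem:local}(ii) gives an independent set $I\subseteq V(J)$ with $2|I|\ge|J|-n/\log^8n$. Hence
\[
|N_G[I]|\le|G_i|+|Z|<2|I|+a+\theta.
\]
By \eqref{eq:Gi} this also forces $|I|\ge a$, so (R3) holds, a contradiction. Thus $G_i$ is rich, and by Lemma~\ref{lem:adj} it contains an adjuster, with head $F_i$ and tail $L_i$, say.

\medskip
\noindent\emph{Case 1: two heads, say $F_1$ and $F_2$, lie in the same block of $G$.}
By Menger's theorem they are joined by two disjoint paths. So there are subpaths $F_i'\subseteq F_i$ with $|F_i'|\ge|F_i|/2$, for $i=1,2$, which lie on a common cycle. Let $C$ be a shortest cycle containing both. By Lemma~\ref{lem:short}, it has fewer than $n^{0.95}$ vertices in each of $G_1$ and $G_2$.

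In passing from $G$ to $G_i-V(C)$, closed neighbourhoods therefore lose at most $|Z|+n^{0.95}<\theta$ vertices. Since (R1) and (R2) fail, Corollary~\ref{cor:cycle}(i) gives a cycle of length at least $n-\theta$ in $G_i-V(C)$, for $i=1,2$. Use Lemma~\ref{lem:merge} in $G_1$ to merge the first of these with $C$. The result is disjoint from the second, and has at least $|F_2'|-n^{0.75}\ge n^{0.8}$ vertices in $G_2$, so we can merge again in $G_2$. We obtain a cycle of length at least $2(n-\theta)-4n^{0.75}\ge n$. It retains a subpath of $F_1'$ of order at least $n^{0.8}$, which is flexible.

\medskip
\noindent\emph{Case 2: the heads lie in different blocks.}
Take a component of $G$ containing a head, and root its block tree at any block. Choose a head in this component, say $F_1$, whose block is farthest from the root. Let $v$ be the parent cutvertex of that block, or any vertex of it if it is the root. Let $U$ be the vertex set of the component of $G-v$ containing $F_1-v$. Then $U$ meets no other head. Lemma~\ref{lem:conn}, with $W=\{v\}$ and $s=\rho$, gives
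\begin{equation}\label{eq:U}
|V(G_1)\setminus U|<\rho\qquad\text{and}\qquad|V(G_i)\cap U|<\rho\quad(i\ne1).
\end{equation}

Put $G^*=G[U\cup\{v\}]$, and note that any path of $G$ with both ends in $G^*$ lies in $G^*$. Let $R$ be a path which runs through all of $F_1$ and then along $L_1$ to its last vertex $x$. By \eqref{eq:Gi}, \eqref{eq:U} and the definition of an adjuster, $R$ can be extended beyond $x$ to end at any one of at least $|G_1|-n^{0.93}-\rho>a+1$ vertices of $U$. Hence $R\subseteq G^*$, and the component of $x$ in $G^*-(V(R)\setminus\{x\})$ has more than $a+1$ vertices.

Subsets of $U$ have the same neighbourhoods in $G^*$ as in $G$. So in $G^*$ every $(a+1)$-set has a closed neighbourhood of size at least
\[
b+3a+\theta\ge(b+1)+3(a+1)+|R|,
\]
and every $(b+1)$-set has one of size at least $n$. Corollary~\ref{cor:cycle}(ii) gives a cycle $C\subseteq G^*$ of length at least $n$ such that $C\cap R$ is empty or a final segment of $R$.

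If $C$ meets $F_1$, then it contains the flexible path $L_1$, and we are done. Otherwise, by \eqref{eq:U}, it has at least $n-a-|Z|-q\rho-1\ge n/3$ vertices in $G_1$, and we merge it with $F_1$ by Lemma~\ref{lem:merge}. The new cycle has length at least $n+n^{0.89}-2n^{0.75}\ge n$ and contains a flexible subpath of $F_1$.
\end{proof}

For large $k$ we need a stability result. Put $m=\lceil n/\log^4n\rceil$ and $\gamma=10^{-3}$.

\begin{lemma}\label{lem:stab}
Let $k\ge k_0$ and $|H|\le n$. Suppose that $G$ has $N=(k-1)(n-1)+m_1$ vertices, $C_n\not\subseteq G$ and $H\not\subseteq\overline G$. Then there are disjoint sets $V_1,\dots,V_q$, covering at least $(1-3\gamma)N$ vertices, such that for each $i$
\begin{itemize}
\item $0.99n\le|V_i|\le1.01n$,
\item $G[V_i]$ is Hamiltonian, and
\item $K_{m,m}\not\subseteq\overline{G[V_i]}$.
\end{itemize}
\end{lemma}
\begin{proof}
For a graph $K$, let $\capa(K)$ be the largest number of disjoint $m$-sets in $K$ with no edges between any two of them. Since $H\not\subseteq\overline G$,
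\begin{equation}\label{eq:cap}
\capa(G)<\sum_i\lceil m_i/m\rceil\le k+\log^4n=(1+o(1))N/n.
\end{equation}
Take $Z$ from Lemma~\ref{lem:dec}, and put $\delta=\gamma^2$.

\begin{claim}\label{cl:big}
If $K$ is a component of $G-Z$ with $|K|\ge(1+\delta)n$, then $\capa(K)\ge2|K|/n$.
\end{claim}
\begin{poc}
Suppose not. Then $K$ has the following property.
\begin{itemize}
\item[($**$)] Every set of at least $\delta|K|/4$ vertices of $K$ contains an induced subgraph of order at least $m$ in which all $m$-sets have closed neighbourhoods of size at least $\delta n/20$.
\end{itemize}
Otherwise we could repeatedly delete closed neighbourhoods of $m$-sets, each of size less than $\delta n/20$, until fewer than $m$ vertices remained. This would give $\capa(K)\ge4|K|/n$.

We show that $K$ is rich. Given $|T|\le n^{0.96}$, let $J$ be a largest locally expanding induced subgraph of $K-T$, allowing the empty graph. The union of two disjoint locally expanding subgraphs induces another. So ($**$) and Lemma~\ref{lem:local}(i) imply that $|J|\ge|K|-|T|-\delta|K|/4\ge|K|/2$. Independent sets in $K$ have size less than $m(\capa(K)+1)=o(|K|)$. By Lemma~\ref{lem:local}(ii), $J$ has an odd cycle of length at most $2\rho$, as required. Let $F$ be the head of an adjuster in $K$.

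By ($**$) and Corollary~\ref{cor:cycle}(i), with $a=b=m$, every set of at least $\delta|K|/4$ vertices of $K$ contains a cycle of length at least $\delta n/20$. A shortest such cycle has length at most $2n$. Indeed, $G$ has no independent set of size $n$, so any longer cycle has a chord. We can therefore choose disjoint cycles of this kind in $K-V(F)$ until their total length first reaches $(1+\delta/2)n$. This takes at most $40/\delta$ cycles. Merge them one by one using Lemma~\ref{lem:merge}, and finally merge the result with $F$. We obtain a cycle of length between $n$ and $4n$ containing a flexible subpath of $F$. Lemma~\ref{lem:exact}, applied to $K$, gives $C_n\subseteq K$, a contradiction.
\end{poc}

The components of $G-Z$ of order less than $m$ cover at most $2m(\capa(G)+1)=o(N)$ vertices, as we see by grouping them into sets of size between $m$ and $2m$. For each other component $K$, put $\xi(K)=n\capa(K)-|K|$. Since $|Z|=o(N)$, inequality \eqref{eq:cap} gives $\sum_K\xi(K)\le o(N)$.

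Call $K$ \emph{typical} if $\capa(K)=1$ and $|K|\ge(1-\gamma)n$. By Claim~\ref{cl:big}, typical components have order less than $(1+\delta)n$, so they contribute at least $-2\delta N$ to the sum. Every other component in the sum has $\xi(K)\ge\gamma|K|$. This follows from Claim~\ref{cl:big} if $|K|\ge(1+\delta)n$, and from the definition otherwise. Hence the typical components cover at least $(1-2\gamma-o(1))N$ vertices.

In a typical component $K$, every $m$-set has a closed neighbourhood of size more than $|K|-m$. By Corollary~\ref{cor:cycle}(i), $K$ has a cycle of length more than $|K|-m$. The vertex sets of these cycles have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $G$ have $N=(k-1)(n-1)+m_1$ vertices, and suppose that $C_n\not\subseteq G$. In case (i) we have $N\le n\log^{10}n$, so Lemmas~\ref{lem:key} and~\ref{lem:reduce} give $H\subseteq\overline G$.

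We prove (ii) by induction on $k$, with $n$ fixed. The case $k=k_0$ follows from (i), as $|H|/(k_0-1)\le\theta$. Let $k>k_0$, and suppose that $H\not\subseteq\overline G$. If an $m_2$-set $B$ had $|N[B]|<n$, then by induction the complement of $G-N[B]$ would contain $K_{m_1,m_3,\dots,m_k}$, and $B$ would complete a copy of $H$. Since $m_2\le n/(k-1)\le m$, we conclude that
\begin{equation}\label{eq:mset}
|N_G[B]|\ge n\qquad\text{for every $m$-set }B.
\end{equation}
Take $V_1,\dots,V_q$ from Lemma~\ref{lem:stab}.

\begin{claim}
For each $i$ there is a matching of at least $n/10$ edges from $V_i$ to $V(G)\setminus V_i$.
\end{claim}
\begin{poc}
Otherwise, by K\H onig's theorem, a set $Y$ of fewer than $n/10$ vertices meets all edges leaving $V_i$. Put $G'=G[V_i\cup Y]$ and $a=b=\lceil n/9\rceil$. Every $a$-set $A$ in $G'$ contains at least $2m$ vertices of $V_i\setminus Y$, and all neighbours of these vertices lie in $G'$. So $A$ is not independent, and $|N_{G'}[A]|\ge n\ge b+3a+\theta$ by \eqref{eq:mset}. Thus $G'$ is not $(a,b,\theta)$-reducible, contradicting Lemma~\ref{lem:key}.
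\end{poc}

Direct the edges of the $i$th matching away from $V_i$. This gives at least $qn/10\ge N/11$ arcs. Randomly declare each vertex a \emph{source} or a \emph{target}, and keep only the arcs from sources to targets. Fix an outcome in which at least $N/44$ arcs are kept.

Form a bipartite graph $\Gamma$ between the targets and $\{1,\dots,q\}$, joining $v$ to $i$ if $v\in V_i$ or if a kept arc goes from $V_i$ to $v$. Distinct kept arcs give distinct edges of $\Gamma$. All but at most $3\gamma N$ targets lie in some $V_i$, and each of these gives one further edge. Hence
\[
e(\Gamma)-|\Gamma|\ge N/44-3\gamma N-q\ge N/60.
\]
By Lemma~\ref{lem:girth}, a shortest cycle of $\Gamma$ has length $O(\log n)$. After relabelling, write it as $1,v_1,2,v_2,\dots,t,v_t$, where $t\ge2$ and indices are taken modulo $t$.

Put $y_i=v_i$ if $v_i\in V_i$, and otherwise let $y_i$ be the source of the kept arc from $V_i$ to $v_i$. Define $x_i\in V_i$ in the same way using $v_{i-1}$. Then $x_i\ne y_i$, because the arcs leaving $V_i$ form a matching and no source is a target. If $v_i\in V_i\cup V_{i+1}$, then $y_ix_{i+1}$ is an edge. Otherwise $y_iv_ix_{i+1}$ is a path, and $v_i\notin V_1\cup\dots\cup V_t$ because a shortest cycle has no chord. So any choice of $x_i$-$y_i$ paths in the graphs $G[V_i]$ closes up to a cycle of $G$, using a fixed set of at most $t$ further vertices.

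Since $G[V_i]$ is Hamiltonian, it has an $x_i$-$y_i$ path of order at least $|V_i|/2\ge8m$. Also, every $m$-set in $G[V_i]$ has a closed neighbourhood there of size at least $|V_i|-m\ge0.9n$. By Lemma~\ref{lem:PS}, $G[V_i]$ has $x_i$-$y_i$ paths of every order between $2\cdot10^{49}m$ and $0.9n$. As $t\ge2$ and $tm=O(n/\log^3n)$, we can choose these orders so that the cycle has length exactly $n$. This contradiction completes the proof.
\end{proof}

\end{document}
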